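# Decentralized Learning in Bipartite Queueing Systems at the Centralized Heavy-Traffic Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bipartite queueing system, agents with separate job queues compete for shared servers. The rates are unknown, and an agent sees only its own arrivals and whether its own requests succeed. With traffic slackness $\varepsilon$, a central scheduler can keep queues of order $1/\varepsilon$, while the best decentralized guarantee has been $\tilde O(1/\varepsilon^3)$. That guarantee also needs a common clock, a known slackness, and servers that accept bids.

We close this gap and remove all three assumptions. Our first policy is run by anonymous agents that know only the number of servers. It keeps each long-run mean queue below $1/\varepsilon+N+2$, where $N$ is the number of agents, and its time averages are $\tilde O(1/\varepsilon)$ over every horizon. Our second policy, for the highest-bid and collision rules, attains on every instance the heavy-traffic constant of the optimal central scheduler that knows all rates.

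**Keywords:** Decentralized Learning; Bipartite Queueing Systems; Heavy Traffic

## 1. Introduction

Many service systems have no dispatcher. Radios that share channels, for instance, choose where to transmit without seeing one another's backlogs or knowing the quality of the channels. A radio whose transmission fails cannot even tell whether the channel or a competitor was responsible. A basic question is how much congestion this lack of information must cause.

The standard model has $N$ agents, $K$ servers, and unknown service rates that depend on both the agent and the server. Suppose that the arrival rates could be increased by a factor $1+\varepsilon$ and still be served. Freund, Lykouris and Weng gave a decentralized policy with time-averaged queues $\tilde O(1/\varepsilon^3)$ [3]. They later showed that a *central* learner achieves $\tilde O(1/\varepsilon)$ [4]. The policy of [3] requires a common clock, known lower bounds on $\varepsilon$ and on the non-zero service rates, and servers that select the highest bid. Removing these assumptions is left open there. In particular, [3] asks whether decentralized learning is possible when colliding requests all fail.

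A small calculation shows what is needed. Suppose that by time $t$ a queue has lost $t^\gamma$ units of service to learning and coordination. Spare capacity repays this at a rate of order $\varepsilon$, so the backlog peaks at
$$\max_t\,(t^\gamma-\varepsilon t)\asymp\varepsilon^{-\gamma/(1-\gamma)}.$$
To reach order $1/\varepsilon$ we need $\gamma\le1/2$. Learning alone costs about $\sqrt t$, so the agents must coordinate rarely. Fortunately, the flows over $L$ slots are predictable up to an error of about $\sqrt L$. Information that is much older than $1/\varepsilon$ slots is therefore still accurate on the scale of the queues.

We turn these observations into two results.

1. A policy that solves only linear programs achieves the optimal dependence on $\varepsilon$ (Theorem 1). It needs no common clock, identifiers, shared randomness, or knowledge of parameters other than $K$. It works with bids, with uniformly random selection, and with destructive collisions.
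2. With bids or destructive collisions, a second policy matches the optimal informed central scheduler in heavy traffic, including the constant (Theorem 2 and Corollary 1). This holds on every instance, with no resource pooling condition.

Both policies signal through contention at the servers, using only the actions and observations of the model. The finite-horizon bound in Theorem 1 has an additive term that is independent of $\varepsilon$ but is a polynomial of high degree in the other parameters. The second policy is not computationally efficient.

### 1.1. Related Works

With known rates, MaxWeight stabilizes the system [15], and it minimizes workload in heavy traffic under resource pooling [14]. Centralized learning of service rates is studied in [9] and [4]. From [4] we take the idea of charging only for service that falls below a target rate, and of using the second moment of this shortfall at long horizons.

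Gaitonde and Tardos [5] studied selfish learning agents. Sentenac, Boursier and Perchet [11] gave the first cooperative policy that is stable at every positive slackness. It learns a common randomized schedule, uses identifiers and shared randomness, and assumes that service rates do not depend on the agent. The closest work to ours is [3]. It also treats changing populations of agents, which we do not, and its bounds can be smaller than ours for large $N$ or short horizons.

Signalling through collisions is a known technique in multi-player bandits [1], including when collisions are not observed [10, 13]. Asynchronous players are considered in [1, 2]. These papers bound regret, which does not determine queue lengths. Our rule of replanning when a counter doubles comes from [8].

Periodic review is a classical approach to heavy-traffic control [6], and scheduling by following a simulated system appears in [12]. In our second result the simulated system runs an arbitrary central policy and is fed with delayed totals of the real outcomes.

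### 1.2. Paper Organization

Section 2 contains the model, the signalling procedure and the first policy. Section 3 treats the comparison with the centralized optimum. Section 4 lists remaining questions, and the proofs are in the Appendix. Throughout, $C$ denotes an absolute constant that may change from line to line.

## 2. Learning with Optimal Dependence on the Slackness

### 2.1. System Model

The dynamics are those of [3]. In slot $t=0,1,\dots$, agent $i$ receives a job with probability $\lambda_i>0$. It may send a request to one server, even if its queue is empty. Each server selects at most one request. A selected request of agent $i$ at server $j$ succeeds with probability $\mu_{ij}$. Arrivals and service outcomes are independent. If $A_i(t)$ and $S_i(t)$ indicate an arrival and a success, then
$$Q_i(t+1)=\big(Q_i(t)+A_i(t)-S_i(t)\big)^+,\qquad Q_i(0)=0. \tag{1}$$
We measure performance by $\bar Q_i(T)=T^{-1}\sum_{t<T}\mathbb E Q_i(t)$.

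Agent $i$ wakes up at an unknown time $s_i\in\{0,\dots,\tau\}$ and sees only its local time $t-s_i$. In a *decentralized policy*, all agents run the same program. It may use $K$, the local time, private random bits, and the agent's own past values of $A_i$ and $S_i$.

**Assumption 1.** Each request is marked *loud* or *quiet*. A request that is alone at its server is selected. Given the past and all current requests, a quiet request that meets a loud one is selected with probability at most $1/2$.

**Example 1.** The assumption holds for the *highest-bid rule*, with quiet and loud requests bidding $0$ and $1$. It also holds for uniformly random selection and for the *collision rule*, under which a server with several requests selects none. The last two rules ignore the marks.

**Remark 1.** Some such assumption is necessary. Let $N=K=2$, and suppose that servers always prefer agent 1. Take $\lambda=(0.6,0.8)$ and $\mu_{11}=\mu_{12}=1$, and let $(\mu_{21},\mu_{22})$ be either $(1,0)$ or $(0,1)$. A central scheduler can stabilize both instances, but agent 1 behaves identically in them. If it is stable, then along a sequence of horizons it occupies one of the servers for an expected fraction at least $0.3-o(1)$ of the time. Agent 2 is unstable in the instance where it needs that server.

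### 2.2. The Static Planning Problem

For a matching $\sigma$ of agents to servers, let $\mu_i(\sigma)=\mu_{i\sigma(i)}$, with value $0$ if $i$ is unmatched. For rates $(\lambda,\mu)$, consider the linear program
$$\text{maximize }\rho\in[0,2]\quad\text{subject to}\quad\sum_\sigma x_\sigma\mu_i(\sigma)\ge\rho\lambda_i\ \ \forall i, \tag{2}$$
where $x$ is a probability distribution on matchings. The system has *slackness* $\varepsilon\in(0,1]$ if the optimal value is at least $1+\varepsilon$.

The program can be solved over doubly substochastic matrices. By the Birkhoff and Carathéodory theorems, one can then find in polynomial time a solution that uses at most $N+1$ matchings. We write
$$\delta=\min_i\max_j\mu_{ij},\qquad M=N+K+\tau+1/\delta.$$
The agents know none of $\varepsilon$, $\delta$, $N$ and $\tau$.

### 2.3. Signalling through Contention

*Epoch* $k$ of an agent consists of its local times in $[2^k,2^{k+1})$. Put $m=\lfloor2^{k/30}\rfloor$. Every agent starts each epoch afresh on its own clock. If its instructions become inconsistent, it stays silent until the epoch ends.

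We call the epoch *mature* if $m\ge C_0M$, where $C_0$ is a large absolute constant. In a mature epoch, $m$ exceeds each of $8N$, $2\tau$, $K+1$, $1/\delta$ and $k+1$.

**Blocks.** A block consists of $m^6+2$ periods of $m$ slots. In each block an agent either speaks or listens.

- A *speaker* sends a loud request to a uniformly random server in the first slot of each period, and is otherwise silent.
- A *listener* sends a quiet request to a uniformly random server with probability $1/m$ in each slot. For $u=0,\dots,m-1$, it counts its successes $Z_u$ in position $u$, omitting the first and last periods. It *marks* $u$ if $Z_u<(1-\frac5{16K})\max_vZ_v$.

**Handshake.** An epoch opens with $m$ silent slots, followed by $m$ rounds of $m^2$ blocks each. In each round, an agent draws a uniform name in $\{1,\dots,m^2\}$. It speaks in the block with that number and listens in the others. It regards a name as used if the name is its own or if it marks a position in that block.

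The agent then takes the first round with the most used names. It takes their number as $N$, and the rank of its own name as its label. The position marked in the block of label 1 gives the offset of that agent's clock, which everyone adopts for this epoch. After $m$ further silent slots the agents proceed on this shared clock. They stop when it reads $2^{k+1}-m$.

**Exchange.** In an exchange, each agent announces $K+1$ integers in $[0,2^k]$. Each bit has its own block, and its owner speaks exactly when the bit is $1$.

**Proposition 1.** *Consider a mature epoch with at most $m^3$ exchanges. The handshake takes at most $3m^{10}$ slots and each exchange at most $2m^{10}$. Whatever happened in earlier epochs, with probability at least $1-C2^{-10k}$ all agents learn $N$, obtain distinct labels, adopt the same clock, and decode every exchange correctly.*

The proof is in Appendix 5.1. Signalling thus occupies $O(2^{13k/30})$ slots of the epoch, which is less than the square root of its length.

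### 2.4. Scheduling Policy

After the handshake, **Policy 1** alternates exchanges with *phases* of data slots. At the start of a phase, let $n_0$ be the number of data slots so far in the epoch. Let $n_{ij}$ be the number of these in which $i$ requested $j$. Write $\tilde n=\max(n,1)$.

1. The agents exchange their arrival and success counts over these slots. This gives empirical rates $\hat\lambda_i$ and $\hat\mu_{ij}$, taken to be $0$ when there are no samples.
2. They form
$$\underline\lambda_i=\Big[\big(\hat\lambda_i^{1/2}-\sqrt{9k/\tilde n_0}\big)^+\Big]^2,\qquad \bar\mu_{ij}=\min\Big\{1,\big(\hat\mu_{ij}^{1/2}+\sqrt{9k/\tilde n_{ij}}\big)^2\Big\}.$$
They solve (2) for $(\underline\lambda,\bar\mu)$ by the same deterministic method, obtaining at most $N+1$ matchings with weights $x_\sigma$.
3. In the $u$th slot of the phase, they use the first matching $\sigma$ whose number of earlier uses in the phase is at most $x_\sigma u-1$. If there is none, they idle.
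4. The phase ends when it has lasted $\tilde n_0$ slots, when some pair $(i,j)$ has been used $\tilde n_{ij}$ times in it, or when the agents stop for the epoch.

Each counter can end at most $k+1$ phases. A mature epoch therefore has at most $(NK+1)(k+1)+1\le m^3$ phases.

**Theorem 1.** *Suppose that Assumption 1 holds and the system has slackness $\varepsilon$. Under Policy 1, every agent $i$ satisfies*
$$\limsup_{T\to\infty}\bar Q_i(T)\le\frac1\varepsilon+N+2, \tag{3}$$
$$\sup_{T\ge1}\bar Q_i(T)\le C\left(\frac K\varepsilon\log^3\frac{eM}{\varepsilon\lambda_i}+M^{30}\right). \tag{4}$$

The proof is in Appendix 5.2. We split the queue into a part driven by noise and a part driven by shortfalls in the allocated service. The first has mean about $1/\varepsilon$. The second is controlled by the total shortfall, because spare capacity continually removes it.

**Remark 2.** (a) The coefficient of $1/\varepsilon$ in (3) cannot be lowered. Give each agent a single private server of rate $\mu=(1+\varepsilon)\lambda$. Even with uninterrupted service, its stationary mean queue is $(1-\mu)/\varepsilon$, and $\mu$ may be arbitrarily small.

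(b) The objective in [3] is $\sum_i\lambda_i\bar Q_i(T)$. Since $\sum_i\lambda_i\le K$, its limit superior is at most $K/\varepsilon+K(N+2)$.

(c) For comparison with (4), a worst-case peak of order $K/\varepsilon$ is unavoidable for a central learner with a single queue [4, Theorem 1].

## 3. Matching the Centralized Optimum

Policy 1 does not react to queue lengths, so on a particular instance a central scheduler may do better by a constant factor. We now remove this factor. In this section the servers use either the highest-bid rule or the collision rule, and the policy may depend on which one.

### 3.1. The Benchmark

A *central policy* knows $(\lambda,\mu)$, sees all past arrivals and outcomes, and chooses a matching in each slot. Let
$$J^*(\lambda,\mu)=\inf_{\text{central policies}}\ \liminf_{T\to\infty}\sum_i\bar Q_i(T).$$
A central policy can imitate any decentralized one, so $J^*$ is a lower bound for all of them.

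### 3.2. Scheduling Policy

A *plan* of length $H$ gives each of $N$ labelled agents a deterministic rule for $H$ slots. The rule maps the agent's own observations since the start of the plan to its next action. Under the highest-bid rule, agent $i$ bids $i$ when quiet and $N+i$ when loud. Selections are then deterministic, so the law of a run of the plan depends only on $(\lambda,\mu)$.

Put $B=\lceil H^{1/3}\rceil$, and let $P_i(t)$ follow (1) under the plan from $P_i(0)=B$. The run *fails* if $P_i(H)>B-2$ for some $i$. The *score* of the plan is
$$\Psi=\frac1H\sum_{t<H}\sum_i\mathbb EP_i(t)+H^3\,\mathbb P(\text{the run fails}).$$

In epoch $k$, **Policy 2** does the following.

1. The agents perform the handshake.
2. Each pair $(i,j)$ in turn is used alone for $m^{10}$ slots. Each agent also counts its arrivals over the first $m^{10}$ of these slots. The counts are exchanged.
3. Among the finitely many plans of length $H=k$, the agents choose the first one with the least score under the empirical rates.
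4. They make as many complete runs of this plan as fit in the epoch.

Let $J(\lambda,\mu)=\limsup_T\sum_i\bar Q_i(T)$ under Policy 2.

**Theorem 2.** *There is an absolute constant $C_1$ with the following property. Let $\delta>0$. Let an integer $L\ge2$ and a number $\eta\in(0,1)$ satisfy*
$$c:=\big\lceil C_1N^2K\delta^{-1}\log^2L\big\rceil\le\min\{\sqrt L,\ \eta L/2\}. \tag{5}$$
*Then*
$$J(\lambda,\mu)\le J^*\big(\lambda,(1-\eta)\mu\big)+CN\sqrt{KL\log L}.$$

The policy does not depend on $L$ or $\eta$, so we may choose them to suit the instance.

**Corollary 1.** *Fix $(\lambda,\mu)$ such that (2) has value $1$ and all $\mu_{ij}<1$. Write $J(\varepsilon)$ and $J^*(\varepsilon)$ for the two costs at rates $(\lambda,(1+\varepsilon)\mu)$. As $\varepsilon\downarrow0$,*
$$J^*(\varepsilon)\le J(\varepsilon)\le J^*(\varepsilon-\varepsilon^{4/3})+O\big(\varepsilon^{-3/4}\sqrt{\log(1/\varepsilon)}\big). \tag{6}$$
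*Consequently, $\varepsilon J(\varepsilon)$ and $\varepsilon J^*(\varepsilon)$ have the same limit inferior and the same limit superior.*

The proofs are in Appendices 5.3 and 5.4. We first show that Policy 2 performs almost as well as the best plan. The main step is to construct a good plan. One agent simulates a central policy, feeding it real outcomes with a delay, and the other agents reproduce the simulated service. The difference between real and simulated flows telescopes to the contents of a few buffers of length $L$. It therefore stays of order $\sqrt{KL}$ however long the plan runs.

## 4. Conclusion and Future Work

Decentralized agents can learn to operate a bipartite queueing system with the same dependence on slackness as an informed central scheduler. With bids or destructive collisions, they can also attain its heavy-traffic constant. Several questions remain.

- We have not optimized the term $M^{30}$ in (4). What is the smallest possible start-up cost?
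- Can the dependence on $1/\varepsilon$ be kept when agents continually join and leave?
- Our proof of Theorem 2 uses signals that may be erased but are never misread. Does the theorem hold under uniformly random selection?

## References

[1] E. Boursier and V. Perchet. SIC-MMAB: Synchronisation involves communication in multiplayer multi-armed bandits. *NeurIPS*, 2019.

[2] J. Fan, C. Zhao, S. Li and S. Wang. Decentralized asynchronous multi-player bandits. arXiv:2509.25824.

[3] D. Freund, T. Lykouris and W. Weng. Efficient decentralized multi-agent learning in asymmetric bipartite queueing systems. arXiv:2206.03324. Extended abstract in *COLT*, 2022.

[4] D. Freund, T. Lykouris and W. Weng. The transient cost of learning in queueing systems. arXiv:2308.07817. Preliminary version in *NeurIPS*, 2023.

[5] J. Gaitonde and É. Tardos. The price of anarchy of strategic queuing systems. *J. ACM*, 2023.

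[6] J. M. Harrison. Heavy traffic analysis of a system with parallel servers: asymptotic optimality of discrete-review policies. *Ann. Appl. Probab.*, 1998.

[7] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.*, 1963.

[8] T. Jaksch, R. Ortner and P. Auer. Near-optimal regret bounds for reinforcement learning. *J. Mach. Learn. Res.*, 2010.

[9] S. Krishnasamy, R. Sen, R. Johari and S. Shakkottai. Learning unknown service rates in queues: a multiarmed bandit approach. *Oper. Res.*, 2021.

[10] G. Lugosi and A. Mehrabian. Multiplayer bandits without observing collision information. arXiv:1808.08416.

[11] F. Sentenac, E. Boursier and V. Perchet. Decentralized learning in online queuing systems. *NeurIPS*, 2021.

[12] D. Shah, N. Walton and Y. Zhong. Optimal queue-size scaling in switched networks. *Ann. Appl. Probab.*, 2014.

[13] C. Shi, W. Xiong, C. Shen and J. Yang. Decentralized multi-player multi-armed bandits with no collision information. arXiv:2003.00162.

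[14] A. L. Stolyar. MaxWeight scheduling in a generalized switch: state space collapse and workload minimization in heavy traffic. *Ann. Appl. Probab.*, 2004.

[15] L. Tassiulas and A. Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. *IEEE Trans. Automat. Control*, 1992.

## 5. Appendix

We repeatedly use Lindley's formula: if $W(0)=0$ and $W(t+1)=(W(t)+y(t))^+$, then $W(t)=\max_{s\le t}\sum_{u=s}^{t-1}y(u)$.

### 5.1. Proof of Proposition 1

The handshake and each exchange have at most $m^3$ blocks, which gives the bounds on their lengths.

Local clocks differ by at most $\tau<m/2$. The opening silence therefore separates this epoch from any activity in the previous one. Also, the $R=m^6$ periods that a listener counts lie inside the same block of every other agent. Each speaker *hits* one fixed position of these periods, equal modulo $m$ to the offset between the two clocks. Some position is not hit, since $N<m$.

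Fix a listener $i$, and put
$$p=\frac1{mK}\sum_j\mu_{ij}\ge m^{-3},\qquad x=\frac1{32K}.$$
In a position that is not hit, its request meets another with probability at most $N/(mK)\le4x$. Its conditional success probability thus lies in $[(1-4x)p,\ p]$. In a hit position, its request meets a loud one with probability at least $1/K$. By Assumption 1, the success probability is then at most $(1-16x)p$.

Compare each $Z_u$ with binomial variables and apply the Chernoff bound. Except with probability $2m\exp(-x^2pR/3)\le2me^{-m/3072}$,
$$(1-5x)pR\le Z_u\le(1+x)pR\ \ \text{if $u$ is not hit},\qquad Z_u\le(1-15x)pR\ \ \text{if $u$ is hit}.$$
The marking threshold $(1-10x)\max_vZ_v$ then lies strictly between $(1-15x)pR$ and $(1-5x)pR$. So exactly the hit positions are marked.

In each round, the names are all distinct with probability at least $1/2$. If this occurs in some round and all marks are correct, then all agents select the same round, and it has $N$ distinct names. The block of label 1 has a single marked position, whose representative in $(-m/2,m/2)$ is the clock offset. Exchanges with correct marks are decoded correctly.

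There are at most $2m^6$ blocks. The probability of any error is thus at most $2^{-m}+4m^8e^{-m/3072}\le C2^{-10k}$. ∎

### 5.2. Proof of Theorem 1

**Lemma 1.** *For any numbers $v_\sigma\in[0,1]$, the sum of $v_\sigma$ over the matchings used in the first $u$ slots of a phase lies between $u\sum_\sigma x_\sigma v_\sigma-(N+1)$ and $u\sum_\sigma x_\sigma v_\sigma$.*

*Proof.* The lag of $\sigma$ is $x_\sigma u$ minus its number of uses, and it is never negative. The total lag does not change in a slot in which a matching is used. After an idle slot, each lag is less than $1$. The total lag is therefore always at most $N+1$. ∎

Call a mature epoch *good* if it has no signalling error and all estimates satisfy
$$|\hat\lambda_i^{1/2}-\lambda_i^{1/2}|\le\sqrt{9k/\tilde n_0},\qquad|\hat\mu_{ij}^{1/2}-\mu_{ij}^{1/2}|\le\sqrt{9k/\tilde n_{ij}}. \tag{7}$$
Until a signalling error occurs, data requests do not collide, so the samples are independent Bernoulli variables. The relative entropy between Bernoulli laws with means $q$ and $p$ is at least $(\sqrt q-\sqrt p)^2$. For a fixed sample size, each inequality in (7) therefore fails with probability at most $2e^{-9k}$. A union bound and Proposition 1 show that the epoch is good with probability at least $1-C2^{-10k}$.

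Fix an agent $i$, write $\lambda=\lambda_i$, and choose $0<\alpha<\beta<\varepsilon$. Put $r^*=(1+\beta)\lambda$. For a phase, let $h$ be its length and let $r=\sum_\sigma x_\sigma\mu_i(\sigma)$ be the true rate that it allocates to the agent.

**Lemma 2.** *In a good epoch $k$,*
$$\sum_{\text{phases}}h\,(r^*-r)^+\le CM^3k+\frac{CKk^2}{\varepsilon-\beta}.$$

*Proof.* Define $z$ by $(1+z)^2(1+\beta)=1+\varepsilon$, so that $(\varepsilon-\beta)/6\le z\le1$. From (7) and the inequality $(a+b)^2\le(1+z)a^2+2b^2/z$,
$$\mu_{ij}\le\bar\mu_{ij}\le(1+z)\mu_{ij}+\frac{72k}{z\tilde n_{ij}},\qquad \underline\lambda_i\le\lambda_i\le(1+z)\underline\lambda_i+\frac{72k}{z\tilde n_0}.$$
The left-hand inequalities hold for all agents, so the program solved in the phase has value at least $1+\varepsilon$.

Let $n'_j$ count the uses of $(i,j)$ in the phase. Lemma 1 gives
$$\sum_jn'_j\bar\mu_{ij}\ge(1+\varepsilon)\underline\lambda_ih-(N+1),\qquad\sum_jn'_j\mu_{ij}\le rh.$$
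Combining these inequalities and dividing by $(1+z)^2$ yields
$$h(r^*-r)\le N+1+\frac{144k}z\Big(\frac h{\tilde n_0}+\sum_j\frac{n'_j}{\tilde n_{ij}}\Big).$$
Each ratio on the right is at most $1$, and $y\le\log_2(1+y)$ on $[0,1]$. Each ratio therefore sums to at most $k+1$ over the epoch. There are at most $CM^2k$ phases, and the lemma follows. ∎

We now prove the theorem. Call a slot *regular* if it is a data slot of a mature epoch that has had no signalling error so far. For the analysis only, retain a success of agent $i$ in a regular slot with probability $\min(1,r^*/r)$, and discard all its other successes. Let $S'(t)\le S_i(t)$ indicate a retained success, and let $g(t)$ be its conditional mean given the past. By Lemma 1, $\sum_{t<T}g(t)\le r^*T$.

Put $\xi(t)=A_i(t)-\lambda-S'(t)+g(t)$. Lindley's formula gives $Q_i\le U+V$, where $U$ and $V$ start at zero and
$$U(t+1)=(U(t)+\xi(t)-\alpha\lambda)^+,\qquad V(t+1)=(V(t)+(1+\alpha)\lambda-g(t))^+.$$

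**The noise.** The variable $\xi(t)$ has conditional mean zero and conditional variance at most $\lambda+g(t)$. Hence
$$\mathbb EU(t+1)^2\le\mathbb EU(t)^2-2\alpha\lambda\,\mathbb EU(t)+\lambda+\mathbb Eg(t)+\alpha^2\lambda^2.$$
Summing over $t$ gives
$$\frac1T\sum_{t<T}\mathbb EU(t)\le\frac{2+\beta+\alpha^2}{2\alpha}. \tag{8}$$

**The shortfall.** Let $d(t)=(r^*-r)^+$ in regular slots and $d(t)=r^*$ in other slots. Add $N+1$ to $d(t)$ in the last slot of each phase of regular slots. By Lemma 1, over any interval we have $\sum(r^*-g)\le\sum d+N+1$. Therefore $V\le N+1+W$, where $W(0)=0$ and
$$W(t+1)=(W(t)+d(t)-(\beta-\alpha)\lambda)^+.$$

Let $D=\sum_{t<T}d(t)$. Up to time $T$ we have $W\le D$. Each step that ends with $W>0$ subtracts the full amount $(\beta-\alpha)\lambda$, so there are at most $D/((\beta-\alpha)\lambda)$ such steps. Thus
$$\frac1T\sum_{t<T}W(t)\le f(D):=\min\Big\{D,\ \frac{D^2}{(\beta-\alpha)\lambda T}\Big\}. \tag{9}$$

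Since $\tau<m$, the regular slots of epoch $k$ lie in the global interval $[2^k,2^{k+1})$. We assign that interval to epoch $k$, and split $D$ into four parts.

- The slots before the first mature epoch contribute $D_1\le CM^{30}$.
- The non-data slots of good epochs contribute $D_2\le C\lambda T^{13/30}$, by Proposition 1.
- The data slots of good epochs contribute, by Lemma 2,
$$D_3\le CM^3\log^2(2T)+\frac{CK\log^3(2T)}{\varepsilon-\beta}.$$
- The remaining mature epochs contribute $D_4$. Minkowski's inequality gives $(\mathbb ED_4^2)^{1/2}\le\sum_kC(N+3)2^k2^{-5k}\le CN$.

We have $f(D)\le16\sum_lf(D_l)$. The second expression in (9) shows that each $\mathbb Ef(D_l)$ tends to $0$ as $T\to\infty$. Thus the limit superior of $\bar Q_i(T)$ is at most $N+1$ plus the right side of (8). Letting $\alpha,\beta\uparrow\varepsilon$ proves (3).

For (4), take $\alpha=\varepsilon/4$ and $\beta=\varepsilon/2$. Then (8) and $f(D_2)$ are at most $C/\varepsilon$, while $f(D_1)+\mathbb Ef(D_4)\le CM^{30}$. Put $\Lambda=\log(eM/(\varepsilon\lambda))$. If $T\le e^{10\Lambda}$, then
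$$f(D_3)\le D_3\le CM^3\Lambda^2+CK\Lambda^3/\varepsilon\le CM^9+CK\Lambda^3/\varepsilon.$$
If $T>e^{10\Lambda}$, then $f(D_3)\le CM^6\log^6(2T)/(\varepsilon^3\lambda T)\le C$. This proves (4). ∎

### 5.3. Proof of Theorem 2

Put $J_0=J^*(\lambda,(1-\eta)\mu)$, which we may assume finite. Let $\psi$ be the limit superior, as $H\to\infty$, of the least true score of a plan of length $H$. The theorem follows from Lemmas 4 and 6 below.

**Lemma 3.** *Let $W_0=0$ and $W_{r+1}=(W_r+\xi_r-1)^+$. Suppose that $\xi_r\ge0$ has conditional mean at most $1/2$ given the past, and that $\mathbb E\xi_r^2\le1$. Then $\sum_{r<n}\mathbb EW_r\le2n$ for all $n$.*

*Proof.* Take expectations in
$$W_{r+1}^2\le W_r^2+2W_r(\xi_r-1)+1+\xi_r^2 \tag{10}$$
and sum over $r$. ∎

**Lemma 4.** *If $\psi<\infty$, then $J(\lambda,\mu)\le\psi+2N+1$.*

*Proof.* In this proof, implied constants may depend on the instance. Call a mature epoch $k$ *accurate* if it has no signalling error and every empirical rate is within $m^{-4}$ of the truth. By Proposition 1 and Hoeffding's inequality, this fails with probability $O(2^{-10k})$.

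A score is the mean of a function of $HN(K+1)$ independent Bernoulli variables, with values in $[0,3NH^3]$. An error of $m^{-4}$ in the rates therefore changes it by $O(k^4m^{-4})=o(1)$. For large $k$, the plan chosen in an accurate epoch thus has true score at most $\psi+1$. Its failure probability is $O(k^{-3})$.

Fix an agent, and let $Z_r=(Q_i-B)^+$ at the start of run $r=0,1,\dots$. During that run, $Q_i\le P_i+Z_r$. Let $\xi_r=k+2$ if the run fails and $\xi_r=0$ otherwise. Then $Z_{r+1}\le(Z_r+\xi_r-2)^+$, and so
$$Z_r\le(Z_0-r)^++W_r, \tag{11}$$
with $W$ as in Lemma 3.

Given the plan, the $\xi_r$ are independent. For large $k$ they satisfy the hypotheses of Lemma 3, and also $\mathbb Ee^{(\xi_r-1)/k}\le1$. Lindley's formula and Markov's inequality then give $\mathbb P(W_r>y)\le re^{-y/k}$. Call the epoch *clean* if it is accurate and $\max_rW_r\le2^{k/3}$. This fails with probability $O(2^{-10k})$.

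Except with probability $O(2^{-5k})$, all epochs from $\lceil k/2\rceil$ to $k$ are clean. The exceptional event contributes $O(4^k2^{-5k})$ to the expected total cost of epoch $k$.

Outside this event, each queue is $O(2^{k/2})$ at the start of epoch $\lceil k/2\rceil$. By (11), a clean epoch $j$ increases it by $O(2^{13j/30})$ at most. It is therefore still $O(2^{k/2})$ when the runs of epoch $k-1$ begin. That epoch has at least $2^{k-2}/k$ runs, so the first term of (11) vanishes before they end. It follows that all queues are $O(2^{13k/30})$ throughout epoch $k$.

In epoch $k$, the slots outside runs and the terms $(Z_0-r)^+$ together cost $O(k2^{26k/30})=o(2^k)$. So does a run cut short by the horizon. By the definition of the score and Lemma 3, the terms $P_i$ and $W_r$ cost at most $\psi+1+2N$ per slot on average. Summing over epochs proves the lemma. ∎

**Lemma 5.** *For rates $(\lambda,(1-\eta)\mu)$, there are an integer $\nu$ and a central policy on $n=\nu L$ slots, started empty, such that*
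$$\sum_{t<n}\sum_i\mathbb EQ_i(t)\le n(J_0+1),\qquad\sum_i\mathbb EQ_i(n)^2\le\nu/2.$$

*Proof.* Let $V(n)$ be the least expected total cost over $n$ slots from the empty state. Under any policy, let $Q^0$ start empty at time $n$ and use the same subsequent arrivals and successes as $Q$. The difference between the two cannot become negative, and falls by at most one per slot. Hence
$$Q_i(n+t)\ge Q_i^0(t)+(Q_i(n)-t)^+. \tag{12}$$
Given the history at time $n$, the process $Q^0$ is governed by a central policy. So $V$ is superadditive. By Fekete's lemma, $V(n)/n$ converges to its supremum, which is at most $J_0$.

Choose $n=\nu L$ so large that $V(2n)-2V(n)\le\nu/4$. Take an optimal policy for $2n$ slots, and let $V'\ge V(n)$ be its cost over the first $n$. Since $Q_i(n)\le n$, summing (12) over $t<n$ gives
$$V(2n)\ge V'+V(n)+\tfrac12\sum_i\mathbb EQ_i(n)^2.$$
Both claims follow. ∎

**Lemma 6.** *Under (5), $\psi\le J_0+CN\sqrt{KL\log L}$.*

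*Proof.* We construct a plan that depends on the true rates and uses shared random numbers. The score is an expectation, so some fixed value of those numbers gives a deterministic plan with no larger score. For large $C_1$, condition (5) ensures that $L\ge\max(N,K,4)$.

**Step 1: the simulated system.** Consider a *shadow* system with rates $(\lambda,(1-\eta)\mu)$. It repeats the policy of Lemma 5, discarding all remaining jobs after every $n$ slots. For some $u_0\in\{0,\dots,L-1\}$, its mean total queue, averaged over the slots congruent to $u_0$ modulo $L$, is at most $J_0+1$.

Agent 1 simulates the first $u_0$ shadow slots with fresh randomness. The later shadow slots are grouped into windows $w=0,1,\dots$ of length $L$. Real time is also divided into windows of length $L$, each consisting of $c$ control slots followed by $L-c$ data slots.

Agent 1 keeps a first-in-first-out buffer of $L$ bits for the arrivals of each agent, and one for each pair $(i,j)$. Initially the bits are independent, with means $\lambda_i$ and $\mu_{ij}$. In each shadow slot, arrivals are read from the arrival buffers. Each pair in the chosen matching is independently *cancelled* with probability $\eta$, in which case it fails. Otherwise its outcome is read from its buffer.

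Let $d_{ij}$ be the number of bits read from buffer $(i,j)$ in the shadow window. The window *overflows* if a row or column sum of $d$ exceeds $L-c$.

**Step 2: the real system.** Put $h=\lceil10\delta^{-1}\log L\rceil$. One bit is sent in two halves of $h$ slots. The receiver sends quiet requests to its best server throughout. The sender sends loud requests to that server in the half indexed by the bit, and everyone else is silent.

Under either selection rule, a success at the receiver identifies the bit with certainty. If there is no success, the bit is *erased*. The erasure probability does not depend on the bit and is at most $(1-\delta)^h\le L^{-10}$.

The control slots of window $w$ are used as follows.

1. Each agent reports to agent 1 whether it executed the schedule of window $w-1$. It also reports its number of arrivals in that window and its number of data-slot successes at each server.
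2. Agent 1 refills the buffers, simulates shadow window $w$, and sends $d$ to every agent. After an overflow it sends the zero matrix instead.
3. Each agent has four private stretches of $h$ slots at its best server.

These steps fit in $c$ slots if $C_1$ is large. By König's edge-colouring theorem, the matrix sent is a sum of $L-c$ matchings. They are found by a fixed rule and put in a shared uniformly random order. An agent that received the matrix without erasure executes its part in the data slots. Any other agent stays silent. Data requests therefore never collide.

The refill depends on the window just reported. Suppose that it did not overflow, that agent $i$ executed the schedule, and that its report has no erasure. Then agent 1 appends $L$ bits to that agent's arrival buffer and $d_{ij}$ bits to each buffer $(i,j)$. They have the reported sums and are placed in uniformly random order. In every other case, it appends the same numbers of fresh Bernoulli bits.

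*At the start of each shadow window, the buffer bits are independent, have the original means, and are independent of the shadow's past.* This follows by induction. The choice of which bit to read next never depends on unread bits. The choice between real and fresh bits is independent of the reported outcomes. Finally, a binomial number of ones in uniformly random order is an independent Bernoulli sequence. The shadow therefore has exactly the intended law.

**Step 3: the difference telescopes.** Fix an agent $i$. Call window $w$ *bad* if it overflows, if the agent's schedule or report for it has an erasure, or if one of its private stretches has no success.

Each row or column sum of $d$ is conditionally dominated by a $\mathrm{Binomial}(L,1-\eta)$ variable. Since $40\log L\le c\le\eta L/2$, the conditional probability of a bad window, given the outcomes of the earlier ones, is at most
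$$(N+K)e^{-\eta L/8}+cL^{-10}\le L^{-8}.$$
Let $\zeta_w=3L$ if window $w$ is bad, and $\zeta_w=0$ otherwise.

Let $q_w$ be the agent's shadow queue at the start of window $w$, and let $r_w$ be the number of its jobs discarded in that window. With the buffers as they stand at the start of shadow window $w$, put
$$Y_w=(\text{sum of its arrival buffer}-\lambda_iL)-\sum_j\big(\text{sum of buffer }(i,j)-\mu_{ij}L\big).$$

In the shadow, arrivals minus successes during the window are at most $q_{w+1}-q_w+r_w$. The corresponding difference for the refill bits exceeds the shadow's by exactly $Y_{w+1}-Y_w$.

Let $X(t)$ be the agent's real arrivals before time $t$, minus its successes in data slots and private stretches. In a window that is not bad, the refill records the real arrivals and data successes, and there are at least four private successes. In a bad window, $X$ rises by at most $L$, while the refill difference is at least $-L$. In both cases,
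$$X((w+1)L)-X(wL)\le(q_{w+1}-q_w)+(Y_{w+1}-Y_w)+r_w+\zeta_w-4. \tag{13}$$

Let $D_w$ be the largest distance in window $w$ between $X$ and its linear interpolation across that window. Put $F_w=|Y_w|+|Y_{w+1}|+D_w$, and let $q(t)\ge0$ interpolate the $q_w$ linearly. For times $s\le t$ in windows $v\le w$, inequality (13) gives
$$X(t)-X(s)\le q(t)+F_w+F_v+\sum_{u=v}^w(r_u+\zeta_u)-4(w-v)+4.$$

Ignoring other successes can only increase a queue, so $P_i(t)\le\max\{B+X(t),\ \max_{s\le t}(X(t)-X(s))\}$. We distribute the four copies of $-(w-v)$ among $B$, $F$, $r$ and $\zeta$, and obtain
$$P_i(t)\le q(t)+4+F_w+(B-w)^++\max_{v\le w}\big(F_v-(w-v)\big)+(W^r_w+r_w)+(W^\zeta_w+\zeta_w). \tag{14}$$
Here $W^r$ and $W^\zeta$ follow the recursion of Lemma 3 with inputs $r_w$ and $\zeta_w$.

**Step 4: the mean cost.** We bound the terms of (14).

*Buffers and interpolation.* The variable $Y_w$ is a signed sum of $(K+1)L$ independent centred bits. Given the matrix and whether the agent executes it, its data-slot success indicators are exchangeable. Given also their sum, their partial sums arise from sampling without replacement. The arrivals are independent, and the control slots contribute $O(c)=O(\sqrt L)$ to $D_w$.

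Hoeffding's inequalities [7], with and without replacement, and a union bound over the window give
$$\mathbb P(F_w>a)\le L^{-5},\qquad a=C\sqrt{KL\log L}.$$
Also $F_w\le6L^2$ always. Only the most recent $6L^2+1$ windows can therefore contribute to the maximum in (14). Hence both $\mathbb EF_w$ and the mean of that maximum are at most $a+C$.

*Bad windows.* Lemma 3 applies to $\zeta_w$. The average of $\mathbb E(W^\zeta_w+\zeta_w)$ is thus at most $3$.

*Discarded jobs.* Discards occur only in windows $w=\nu-1,2\nu-1,\dots$. They are independent and satisfy $\mathbb Er_w\le\mathbb Er_w^2\le\nu/2$. At such a window, $W^r_w$ is independent of $r_w$. It is also at most the average of $W^r_{w-\nu+1},\dots,W^r_w$, because $W^r$ does not increase between discards. So for every $n'$,
$$\sum_{w<n'}2\,\mathbb E[W^r_wr_w]\le\sum_{w<n'}\mathbb EW^r_w.$$
Summing (10) now gives $\sum_{w<n'}\mathbb EW^r_w\le2n'$. The average of $\mathbb E(W^r_w+r_w)$ is again at most $3$.

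*Remaining terms.* The term $(B-w)^+$ contributes at most $LB^2/H=o(1)$ to the average over $H$ slots. The average of $\mathbb Eq(t)$, summed over agents, converges to at most $J_0+1$ by Step 1.

The first part of the score is therefore at most $J_0+CN\sqrt{KL\log L}+o(1)$.

**Step 5: the failure probability.** At $t=H$, the term $(B-w)^+$ vanishes for large $H$. All other terms of (14), except $W^r_w$ and $W^\zeta_w$, are bounded independently of $H$.

The process $W^\zeta$ has bounded inputs and conditional drift at most $-1/2$. The same is true of $W^r$ when windows are grouped into cycles of $\nu$. By Lindley's formula and the Azuma–Hoeffding inequality, both have exponential tails, uniformly in $w$. The failure probability is thus exponentially small in $B=\lceil H^{1/3}\rceil$, and its contribution to the score tends to zero. This proves the lemma and Theorem 2. ∎

### 5.4. Proof of Corollary 1

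The first inequality in (6) was noted in Section 3.1. For the second, apply Theorem 2 to the rates $(\lambda,(1+\varepsilon)\mu)$, with
$$\eta=\frac{\varepsilon^{4/3}}{1+\varepsilon},\qquad L=\lceil\varepsilon^{-3/2}\rceil.$$
Then $c=O(\log^2(1/\varepsilon))$, while $\eta L$ is of order $\varepsilon^{-1/6}$. So (5) holds for small $\varepsilon$. Moreover $(1-\eta)(1+\varepsilon)=1+\varepsilon-\varepsilon^{4/3}$, which gives (6).

By Theorem 1, $\varepsilon J^*(\varepsilon)$ is bounded. The map $\varepsilon\mapsto\varepsilon-\varepsilon^{4/3}$ is continuous and increasing near zero, and its ratio to $\varepsilon$ tends to one. Multiplying (6) by $\varepsilon$ therefore gives equality of the two limits inferior and of the two limits superior. ∎
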